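\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\heading}[1]{\par\medskip\centerline{\bf #1}\nopagebreak\medskip}

\begin{document}

\centerline{\bf A short proof of Shnurnikov's inequality for pseudoline arrangements}

\medskip
{\small
Suppose that $n$ pseudolines in the real projective plane have $t_i$ intersection points of multiplicity $i$, and that no multiplicity exceeds $n-3$. Shnurnikov proved that
\[
t_2+\frac32t_3\geq 8+\sum_{i\geq4}\left(2i-\frac{15}2\right)t_i .
\]
We obtain this from Euler's formula and one count of the corners of regions at double points. The count in fact gives
\[
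t_2+t_3\geq 7+\sum_{i\geq4}(2i-7)t_i ,
\]
which is stronger as soon as there are three points of multiplicity greater than two, and is an equality for the reflection arrangements $A_3$, $B_3$ and $H_3$.
\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A {\it pseudoline} is a smooth simple closed curve in the real projective plane $\RP^2$ that is not contractible.

\begin{definition}
An arrangement is a set of $n\geq3$ pseudolines in which each pair has exactly one common point and crosses there transversally. It is nontrivial if no point belongs to all $n$ pseudolines.
\end{definition}

All arrangements below are nontrivial. Such an arrangement cuts $\RP^2$ into polygons with at least three sides, called {\it regions}, and each edge of the resulting cell complex borders two different regions (see \cite{Grunbaum}). The {\it multiplicity} of a vertex is the number of pseudolines through it, and a vertex of multiplicity two is a {\it double point}. We write $t_i$ for the number of vertices of multiplicity $i$, $m$ for the largest multiplicity, and $p_j$ for the number of regions with $j$ sides. Thus $m\leq n-3$ means that $t_n=t_{n-1}=t_{n-2}=0$.

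In Section \ref{sec linear} we give a short proof of Shnurnikov's inequality \eqref{Shnurnikov} for the numbers $t_i$, by way of a sharper inequality. Section \ref{sec regions} records what the sharper inequality says about the number of regions.

\heading{Identities for the numbers $v$, $e$, $f$, $t_i$ and $p_j$}

Let the complex have $v$ vertices, $e$ edges and $f$ regions. A vertex of multiplicity $i$ is an end of $2i$ edges, and the Euler characteristic of $\RP^2$ is $1$. Hence
\begin{equation}
\label{Euler}
v=\sum_{i\geq2}t_i,\qquad e=\sum_{i\geq2}it_i=\frac12\sum_{j\geq3}jp_j,\qquad f=\sum_{j\geq3}p_j=1+e-v .
\end{equation}
Sorting the pairs of pseudolines by their common point gives
\begin{equation}
\label{pairs}
\sum_{i\geq2}i(i-1)t_i=n(n-1).
\end{equation}

\heading{Earlier inequalities and their proofs}

{\it Melchior's inequality} \cite{Melchior}. Every arrangement satisfies
\[
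t_2\geq3+\sum_{i\geq4}(i-3)t_i .
\]

{\it Hirzebruch's inequality} \cite{Hirzebruch}. Arrangements of complex lines in $\CP^2$ with $m\leq n-3$ satisfy
\[
t_2+\frac34t_3\geq n+\sum_{i\geq5}(2i-9)t_i .
\]

{\it Shnurnikov's inequality} \cite[Theorem 3]{Shnurnikov12}, \cite{Shnurnikov16}. Arrangements of pseudolines with $m\leq n-3$ satisfy
\begin{equation}
\label{Shnurnikov}
t_2+\frac32t_3\geq 8+\sum_{i\geq4}\left(2i-\frac{15}2\right)t_i .
\end{equation}

The first of these is the inequality $2e\geq3f$ rewritten by \eqref{Euler}, and the second comes from the theory of algebraic surfaces. See \cite{Pokora} for a survey and \cite{BokowskiPokora, Geis} for applications of the third.

We know of no earlier proof of \eqref{Shnurnikov} besides Shnurnikov's. In \cite{Shnurnikov12} it rests on an upper bound for $t_2$ (Lemma 7 there), which takes six steps. Edges are sorted by the multiplicities of their ends, and unions of two pencils are treated separately. For each vertex of multiplicity at least three, the pseudolines through it are deleted and the polygon left around it is analysed case by case.

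The proof below needs none of this, and never examines the surroundings of a vertex of multiplicity at least three. It keeps two small observations from \cite{Shnurnikov12}, which are reproved together as Lemma \ref{lemma}. The idea of counting corners at double points appears in the work of Geis \cite[Lemma 2]{Geis} on {\it simplicial} arrangements, whose regions are all triangles. If such an arrangement has $m\leq n-2$, then each triangle has at most one double point, and so $4t_2\leq f$. What we add is that in general the extra double points of a triangle can be charged to the larger regions next to it.

\section{Inequalities linear in $t_i$}
\label{sec linear}

Call an edge {\it marked} if it is a side of a triangular region and both of its ends are double points.

\begin{lemma}[{Shnurnikov, \cite[Lemma 6 and Step 4 of Lemma 7]{Shnurnikov12}}]
\label{lemma}
Let $m\leq n-3$. Then

{\rm(a)} no marked edge borders two triangles;

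{\rm(b)} no quadrilateral region has two opposite marked sides.
\end{lemma}

\begin{proof}
Let $AB$ be a marked edge. Let $a$ and $b$ be the pseudolines that cross the pseudoline of $AB$ at $A$ and at $B$, and let $C$ be their common point. A triangle with side $AB$ has its other sides on $a$ and $b$, so its third vertex is $C$.

If $AB$ borders two triangles, then both edges of $a$ that leave $A$ end at $C$. So the only vertices on $a$ are $A$ and $C$.

If $ABB'A'$ is a quadrilateral and $A'B'$ is marked too, then $AA'$ lies on $a$ and $BB'$ lies on $b$. Hence the triangle on $A'B'$ also has third vertex $C$. The three consecutive edges $CA$, $AA'$, $A'C$ of $a$ close up, so the only vertices on $a$ are $A$, $A'$ and $C$.

Every other pseudoline meets $a$, and just one does so at each double point of $a$. In both cases, therefore, at most two pseudolines miss $C$. This contradicts $m\leq n-3$.
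\end{proof}

\begin{theorem}
\label{theorem strong}
Every arrangement of $n$ pseudolines with $m\leq n-3$ satisfies
\begin{equation}
\label{strong}
t_2+t_3\geq7+\sum_{i\geq4}(2i-7)t_i .
\end{equation}
\end{theorem}

\begin{proof}
Let $s$ be the number of marked edges. By Lemma \ref{lemma}, each of them lies between a triangle and a region with more sides, and a quadrilateral has at most two of them. Therefore
\[
s\leq2p_4+\sum_{j\geq5}jp_j .
\]
The regions have altogether $4t_2$ corners at double points. A triangle with $0$, $1$, $2$ or $3$ such corners has $0$, $0$, $1$ or $3$ marked sides respectively, so the triangles account for at most $p_3+s$ of these corners. Any other region with $j$ sides accounts for at most $j$. Hence
\[
4t_2\ \leq\ p_3+s+\sum_{j\geq4}jp_j\ \leq\ p_3+6p_4+\sum_{j\geq5}2jp_j\ \leq\ \sum_{j\geq3}(5j-14)p_j .
\]
By \eqref{Euler} the last sum equals $10e-14f=14v-4e-14$. Thus
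\[
2t_2+7\ \leq\ 7v-2e\ =\ 3t_2+t_3-\sum_{i\geq4}(2i-7)t_i . \qedhere
\]
\end{proof}

\begin{theorem}[Shnurnikov]
\label{theorem main}
Inequality \eqref{Shnurnikov} holds for every arrangement of $n$ pseudolines with $t_n=t_{n-1}=t_{n-2}=0$.
\end{theorem}

\begin{proof}
Put
\[
r=\sum_{i\geq3}t_i,\qquad S=t_2+\sum_{i\geq3}\left(\frac{15}2-2i\right)t_i .
\]
We have to show that $S\geq8$. Inequality \eqref{strong} says that $S\geq7+\frac r2$, which suffices if $r\geq2$.

If $r\leq1$, take a vertex $P$ of multiplicity $m$. All other vertices are double points. Three pseudolines that miss $P$ meet one another and the pseudolines through $P$ in $3+3m$ distinct double points. So $S=t_2\geq9$ if $r=0$, and $S\geq3+3m+\frac{15}2-2m>9$ if $r=1$.
\end{proof}

This completes the proof of Shnurnikov's inequality. The remarks that follow concern sharpness and the origin of the coefficients.

\begin{remark}
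Inequality \eqref{strong} is an equality for the reflection arrangements $A_3$, $B_3$ and $H_3$. They have $6$, $9$ and $15$ lines, and $(t_2,t_3,t_4,t_5)$ equals $(3,4,0,0)$, $(6,4,3,0)$ and $(15,10,0,6)$ respectively. For simplicial arrangements \eqref{strong} is equivalent to the bound $4t_2\leq f$, and these examples are noted in \cite{Geis}.
\end{remark}

\begin{remark}
It is stated in \cite{Shnurnikov12} that $S\geq9$ with one exception: two pencils of four pseudolines with a common member have $S=8$. This also follows quickly. The proof above gives $S\geq9$ unless $r$ is $2$ or $3$.

Let $r=3$, with multiplicities $x+2$, $y+2$, $z+2$, where $x,y,z\geq1$. Two vertices lie on at most one common pseudoline, so $n\geq x+y+z+3$. Then \eqref{pairs} gives
\[
t_2\geq xy+yz+zx+x+y+z\geq2(x+y+z),
\]
and $S=t_2-2(x+y+z)+\frac{21}2>9$.

Let $r=2$, with multiplicities $x,y\geq3$, so that $S=t_2+15-2x-2y$ and $n\geq x+y-1$. If $n\geq x+y$, then $t_2\geq xy$ by \eqref{pairs}, and $S\geq(x-2)(y-2)+11$. If $n=x+y-1$, the arrangement consists of two pencils with a common member, and $x,y\geq4$ because $m\leq n-3$. Here $t_2=(x-1)(y-1)$ and $S=(x-3)(y-3)+7$. This is $8$ for $x=y=4$ and at least $9$ otherwise.
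\end{remark}

\begin{remark}
The coefficients of \eqref{strong} were suggested by crossing numbers. A simple graph with $V\geq3$ vertices, drawn on the sphere with at most one crossing per edge, has at most $4V-8$ edges (see Pach and T\'oth \cite{PachToth}). A standard consequence is that a drawing of a simple graph with $V\geq 3$ vertices and $E$ edges has at least $2E-7V+14$ crossings. Lift an arrangement to the sphere and regard its double points as crossings and its other vertices as the vertices of a graph. When this graph is simple, the crossing bound yields \eqref{strong}; in general it may have multiple edges. Counts of cells similar to ours are a familiar tool for drawings of graphs, see \cite{Density}. None of these results is used above.
\end{remark}

\section{A lower bound for the number of regions}
\label{sec regions}

Shnurnikov \cite[Section 4]{Shnurnikov12} showed how to turn an inequality linear in $t_i$ into a lower bound for $f$. We apply his method to \eqref{strong}.

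\begin{theorem}
Every arrangement of $n$ pseudolines with $6\leq m\leq n-3$ satisfies
\[
f\geq\frac{(3m-8)(n^2-n)+8m^2-18m}{m^2+3m-14}.
\]
\end{theorem}

The bound obtained from \eqref{Shnurnikov} in \cite[Theorem 4]{Shnurnikov12} requires $m\geq12$ and has a slightly smaller coefficient of $n^2-n$.

\begin{proof}
Put $D=m^2+3m-14$, $c_1=(3m-8)/D$ and $c_2=(m-1)(m-2)/D$. These numbers are positive, and $2c_1+c_2=1$. The convex function
\[
w(i)=c_1i(i-1)+c_2(7-2i)-(i-1)
\]
has $w(3)=-(m-3)(m-6)/D\leq0$ and $w(m)=0$, so $w(i)\leq0$ for $3\leq i\leq m$. By \eqref{Euler}, \eqref{pairs} and \eqref{strong},
\begin{align*}
f-1=\sum_{i=2}^m(i-1)t_i&\geq c_1\sum_{i=2}^mi(i-1)t_i+c_2\Bigl(t_2+\sum_{i=3}^m(7-2i)t_i\Bigr)\\
&\geq c_1n(n-1)+7c_2 .
\end{align*}
Finally, $1+7c_2=(8m^2-18m)/D$.
\end{proof}

\end{document}
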